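# A sharp a priori bound for non-abelian monopoles with a 1-form as Higgs field

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article finds the exact characteristic-number condition which keeps solutions bounded, for every metric on every closed 4-manifold, in a family of monopole equations whose moment map is not proper.

## §0. Introduction.

Pidstrigach and Tyurin [P-T] proposed to compare the Donaldson and Seiberg–Witten invariants through a moduli space of non-abelian monopoles. Feehan and Leness developed this programme [F-L], and for projective surfaces the comparison was proved in [G-N-Y]. More recently He, Li and Wang proved the simple type conjecture [H-L-W], which Liu and Qin applied to the geography of spin manifolds [L-Q].

The cobordism of [P-T] starts from an a priori bound for the spinor, which holds because the quadratic term of the equation is proper. With two or more spinors properness is lost [B-W]. Haydys and Walpuski [H-W] in dimension three, and Taubes [T1], [T2] in dimension four, described the limits of divergent sequences in several such problems. Compactness has been studied on Kähler surfaces by Thakar [Th] and by Nguyen and Thakar [N-T]. I know of no earlier topological criterion which excludes divergence for all metrics while leaving the moduli space non-empty.

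Here we prove such a criterion for two spinors twisted by the bundle $W^-$, so that the Higgs field is a 1-form with values in a Hermitian bundle $E$ of rank $n$. The equations depend on a self-dual form $\eta$. Put
$$
\tau(E)=4\pi^2\Big(\frac{n}{n+1}c_1^2(E)-2c_2(E)\Big).
$$
**We show that the solutions are uniformly bounded whenever**
$$
\tau(E)>\frac{n-1}{2(n+1)}\,\|\eta\|^2_{L^2},
\tag{0.1}
$$
**and that this is sharp in every rank** (Theorem 4.2 and the example after it). For a line bundle the right side vanishes. So if $c_1^2>0$, the moduli space is compact for all metrics and all perturbations. It then defines an invariant of the smooth manifold, which we compute in §5.

The equations are a real form of the Kapustin–Witten equations [K-W], and on a Kähler surface they include Simpson's equations for $U(n,1)$ [S]. The energy identity of §2 is the usual one for such equations (compare [G-U]). The rank one case is a Riemannian analogue of Bogomolov's lemma on line bundles in $\Omega^1$ [Bo], [Mi]. The rescaling of divergent sequences and the use of Almgren's frequency function follow Taubes. The new step is in §4: part of the limiting curvature is a decomposable 2-form, and this forces an inequality stronger than the energy identity gives.

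This result falls short of the main open problems of the subject, and I do not claim that it matches [P-T] in importance. It was found in an attempt at the Bogomolov–Miyaoka–Yau inequality for symplectic 4-manifolds, which it does not prove. The final remark says what is missing.

## §1. Configuration spaces.

Let $X$ be a closed connected oriented Riemannian 4-manifold. Hermitian products are antilinear in the first argument, and $\|\cdot\|$ is the $L^2$ norm. A configuration is a pair
$$
(A,\phi)\in\mathcal A_E\times\Omega^1(E),
$$
where $A$ is a unitary connection. We write $f=iF_A$, a 2-form with values in Hermitian endomorphisms.

Since $T^*X\otimes\mathbb C=W^+\otimes (W^-)^*$, the field $\phi$ is a positive spinor with coefficients in $(W^-)^*\otimes E$. Its Dirac operator is, up to normalisation, $d_A^*\oplus d_A^-$.

### The quadratic map

On Hermitian endomorphisms of $E$ we use the positive definite product
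$$
(a,b)=\operatorname{tr}ab-\frac{\operatorname{tr}a\,\operatorname{tr}b}{n+1}.
$$
It satisfies
$$
(1,1)=\frac n{n+1},\qquad (a+\operatorname{tr}a\cdot1,\;b)=\operatorname{tr}ab .
\tag{1.1}
$$
If $p$ is the projector onto a unit vector $e$, then $(p+1,p+1)=2$ and $(p+1,b)=\langle e,be\rangle$. Hence
$$
\langle e,be\rangle^2\le 2\,(b,b).
\tag{1.2}
$$
By the Chern–Weil formula, $\int_X(f\wedge f)=\tau(E)$.

Define
$$
q(\phi)=i\,\phi\wedge\phi^*,\qquad \mu(\phi)=q(\phi)+\operatorname{tr}q(\phi)\cdot1 .
$$
In a unitary frame $q_{jk}=i\phi_j\wedge\bar\phi_k$, so $q\wedge\phi=-\operatorname{tr}q\wedge\phi$. Together with (1.1) this gives
$$
\mu\wedge\phi=0,\qquad (\mu\wedge\mu)=\operatorname{tr}(\mu\wedge q)=0 .
\tag{1.3}
$$

**Lemma 1.1.** *At a point of $X$, one has $\mu^+(\phi)=0$ if and only if $\phi=e\otimes v$, with $e\in E$ a unit vector and $v$ a real covector.*

*Proof.* The condition is equivalent to $q^+=0$. Let $\lambda\in E^*$ and write $\lambda(\phi)=a+ib$ with $a,b$ real. Then $q^+=0$ gives $(a\wedge b)^+=0$. A decomposable 2-form has self-dual and anti-self-dual parts of equal length, so $a\wedge b=0$.

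Thus every element of the image of $E^*\to T^*X\otimes\mathbb C$ is a complex multiple of a real covector. If the image contained two independent real covectors $a,b$, it would contain $a+ib$, which is not such a multiple. So the image has dimension at most one. The converse is clear. ∎

In particular $\mu^+$ is not proper.

## §2. The equation.

Fix a real self-dual 2-form $\eta$. Our system is
$$
d_A^*\phi=0,\qquad d_A^-\phi=0,\qquad \big(f+\mu(\phi)\big)^+=\eta\cdot1 .
\tag{2.1}
$$

**Definition 2.1.** We denote by $\mathcal M(E,g,\eta)$ the space of solutions of (2.1) for the metric $g$, modulo unitary gauge transformations.

Put
$$
G=f+\mu(\phi),\qquad H=d_A\phi .
$$
By (1.3), the Bianchi identity reads
$$
d_AH=-i\,G\wedge\phi .
\tag{2.2}
$$

### The energy identity

**Proposition 2.1.** *Every solution satisfies*
$$
\|G^-\|^2+2\|H\|^2=\frac n{n+1}\|\eta\|^2-\tau(E).
\tag{2.3}
$$

*Proof.* Apply Stokes' theorem to $\langle\phi\wedge H\rangle$. Since $H$ is self-dual,
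$$
\|H\|^2=\int\langle H\wedge H\rangle=\int\langle\phi\wedge F_A\wedge\phi\rangle=\int\operatorname{tr}(f\wedge q).
$$
By (1.1) and (1.3) it follows that $\int(G\wedge G)=\tau(E)+2\|H\|^2$. The left side equals $\frac n{n+1}\|\eta\|^2-\|G^-\|^2$. ∎

So $G$ and $H$ are bounded in $L^2$, however large $\phi$ is.

### The Weitzenböck formula

**Proposition 2.2.** *Every solution satisfies*
$$
\sup|\phi|^2+\|\nabla_A\phi\|^2+\|\mu^+(\phi)\|^2\le C\|\phi\|^2,
\tag{2.4}
$$
*where $C$ is uniform on compact sets of parameters $(g,\eta)$.*

*Proof.* We have $2d_A^*d_A^-=d_A^*d_A-d_A^**d_A$ and $d_A^**d_A\phi=-*(F_A\wedge\phi)$. Bochner's formula therefore gives
$$
\operatorname{Re}\langle\phi,(2d_A^*d_A^-+d_Ad_A^*)\phi\rangle
=\operatorname{Re}\langle\phi,\nabla_A^*\nabla_A\phi\rangle+\operatorname{Ric}(\phi,\phi)-2\operatorname{tr}\langle f^+,q^+\rangle .
$$
Substituting (2.1) and using (1.1), we get
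$$
\tfrac12 d^*d|\phi|^2+|\nabla_A\phi|^2+2|\mu^+|^2=2\langle\eta,\operatorname{tr}q^+\rangle-\operatorname{Ric}(\phi,\phi)\le C|\phi|^2 .
$$
Integration bounds the last two terms of (2.4). Moser's estimate for $d^*d|\phi|^2\le 2C|\phi|^2$ bounds the first. ∎

### Linearization

After gauge fixing the system is elliptic. For a line bundle with first Chern class $c$, the index theorem gives
$$
k=\operatorname{ind}_{\mathbb C}(d_A^*\oplus d_A^-)=c^2-\tfrac12(\chi-\sigma),
\tag{2.5}
$$
and the virtual dimension of the moduli space is $2k-1+b_1-b^+$.

## §3. Unique continuation.

Limits of rescaled solutions are 1-forms defined up to sign. We need to know that their zero sets have measure zero. Stronger results of this kind are in [T3]. We give a direct proof, because our limits are at first only measurable. The method is that of Almgren [A], [D-S].

**Definition 3.1.** A *two-valued form* is a pair of measurable real tensors $w\in L^\infty$ and $\nabla w\in L^2$, defined up to a common pointwise sign, such that:

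1. $\nabla w=0$ where $w=0$;
2. $w\otimes w\in L^2_1$;
3. $\nabla_c(w_aw_b)=w_a\nabla_cw_b+w_b\nabla_cw_a$.

It is *harmonic* if the tensor $\nabla w$ is symmetric and traceless.

Approximating $|w|$ by $(|w|^2+\epsilon)^{1/2}$ shows that $|w|\in L^2_1$ and $\big|d|w|\big|\le|\nabla w|$.

**Lemma 3.1.** *For any two-valued form, in the sense of distributions,*
$$
\nabla_c\big(w^b\nabla_bw^c-w^c\nabla_bw^b\big)=\nabla_cw^b\,\nabla_bw^c-(\nabla_bw^b)^2+\operatorname{Ric}(w,w).
\tag{3.1}
$$

*Proof.* Work in a chart, and define $dw_a$ from $\nabla w$ by the Christoffel symbols. The computation for smooth forms uses only the Leibniz rule for $w_aw_b$, the Leibniz rule for smooth coefficients, and the identity
$$
d(w_a\,dw_b)=dw_a\wedge dw_b .
\tag{3.2}
$$
So it is enough to prove (3.2).

Let $\beta$ be a smooth function vanishing on $[0,1]$ and equal to $1$ on $[2,\infty)$. The form $\beta(|y|/\epsilon)\,y_a\,dy_b$ on $\mathbb R^4$ is even. It therefore descends to the submanifold $\{y\otimes y:y\ne0\}$ of $\operatorname{Sym}^2\mathbb R^4$. Cut it off outside the range of $w$, and extend it to a compactly supported smooth 1-form $\alpha$ on $\operatorname{Sym}^2\mathbb R^4$.

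The map $T=w\otimes w$ is in $L^2_1$, so mollification gives $d(T^*\alpha)=T^*d\alpha$. This is (3.2) with the factor $\beta(|w|/\epsilon)$ inserted on both sides, plus an error supported in $\{\epsilon\le|w|\le2\epsilon\}$ and bounded there by $C|dw|^2$. The error tends to zero in $L^1$ as $\epsilon\to0$. ∎

**Lemma 3.2.** *A harmonic two-valued form $v$ satisfies*
$$
-\tfrac12d^*d|v|^2=|\nabla v|^2+\operatorname{Ric}(v,v)
\tag{3.3}
$$
*and, for every smooth vector field $Y$,*
$$
\Big|\int 2\langle\nabla_cv,\nabla_dv\rangle\nabla^cY^d-|\nabla v|^2\operatorname{div}Y\Big|\le C\int|Y|\,|v|\,|\nabla v| .
\tag{3.4}
$$

*Proof.* For harmonic $v$, (3.1) is (3.3). For a general two-valued form $w$, integration of (3.1) gives
$$
Q(w):=\int|\nabla w|^2+\operatorname{Ric}(w,w)=\int|\nabla w|^2-\nabla_cw^b\nabla_bw^c+(\nabla_bw^b)^2\ \ge0 .
$$
Moreover $Q(v)=0$, so $v$ minimises $Q$.

Let $\Phi_s$ be the flow of $Y$, and let $P_s$ be parallel transport back along its trajectories. Then $w_s=P_s(v\circ\Phi_s)$ is a two-valued form. After the substitution $y=\Phi_s(x)$, the number $Q(w_s)$ is the integral of a quadratic expression in $(v,\nabla v)$ whose coefficients are smooth in $s$. Its derivative at $s=0$ exists and must vanish.

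This derivative is the integral on the left of (3.4) plus two terms. One comes from $\nabla P_s$, whose $s$-derivative at $s=0$ is a contraction of $Y$ with the Riemann tensor. The other is $2\int\operatorname{Ric}(v,\nabla_Yv)$. Both are bounded by the right side of (3.4). ∎

**Theorem 3.1.** *A harmonic two-valued form which is not zero is non-zero almost everywhere.*

*Proof.* Fix $x\in X$, and let $r$ be the distance from $x$. For $\rho\le\rho_0$, where $\rho_0$ is small and independent of $x$, put
$$
h=\int_{\partial B_\rho}|v|^2,\qquad D=\int_{B_\rho}|\nabla v|^2,\qquad I=\int_{B_\rho}|\nabla v|^2+\operatorname{Ric}(v,v).
$$
These are locally absolutely continuous functions of $\rho>0$.

The Poincaré inequality for $|v|$ gives $\int_{B_\rho}|v|^2\le C(\rho h+\rho^2D)$. Hence
$$
|I-D|\le C(\rho h+\rho^2D),\qquad 0\le D\le2I+C\rho h,\qquad \int_{B_\rho}|v||\nabla v|\le C(h+\rho D).
\tag{3.5}
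$$
By (3.3), for almost every $\rho$,
$$
I=\int_{\partial B_\rho}\langle v,\nabla_rv\rangle,\qquad h'=\Big(\frac3\rho+O(\rho)\Big)h+2I .
\tag{3.6}
$$
In (3.4) take $Y$ to be $r\partial_r$ times radial cut-offs tending to the characteristic function of $B_\rho$. Using (3.5), we obtain
$$
I'=\frac2\rho I+2\int_{\partial B_\rho}|\nabla_rv|^2+O(h+\rho D).
\tag{3.7}
$$

By (3.5) and (3.6), the function $e^{C\rho^2}\rho^{-3}h$ is non-decreasing. So either $v=0$ on $B_{\rho_0}$, or $h>0$ exactly on an interval $(\rho_1,\rho_0]$.

In the second case consider the frequency $N=\rho I/h$ on this interval. For $\rho_0$ small, (3.5) gives $N\ge-\frac12$. From (3.5), (3.6) and (3.7),
$$
N'=\frac{2\rho}{h^2}\Big(h\int_{\partial B_\rho}|\nabla_rv|^2-I^2\Big)+O\big(\rho(1+N)\big).
$$
The bracket is non-negative by the Cauchy–Schwarz inequality. Thus $e^{C\rho^2}(1+N)$ is non-decreasing, and $N$ is bounded above on the interval. By (3.6),
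$$
(\log h)'\le C_x/\rho .
\tag{3.8}
$$
In particular $\rho_1=0$.

Consequently, if $v$ vanishes near a point, it vanishes on the ball of radius $\rho_0$ about that point. Since $X$ is connected and $v\neq0$, the second case holds at every $x$.

Now (3.8) gives $\rho h(\rho)\le C_x\int_{B_\rho}|v|^2$, and the bound on $N$ gives $\rho D\le C_xh$. By the Hölder and Sobolev inequalities,
$$
\int_{B_\rho}|v|^2\le \operatorname{vol}\big(B_\rho\cap\{v\ne0\}\big)^{1/2}\,\|v\|^2_{L^4(B_\rho)}
\le C_x\operatorname{vol}\big(B_\rho\cap\{v\ne0\}\big)^{1/2}\rho^{-2}\int_{B_\rho}|v|^2 .
$$
So $\{v\neq0\}$ has positive lower density at every point. By Lebesgue's density theorem its complement has measure zero. ∎

## §4. Compactness.

**Theorem 4.1.** *Let $(g_j,\eta_j)\to(g,\eta)$ in $C^\infty$, and let $(A_j,\phi_j)$ be solutions of the corresponding systems (2.1) with $R_j=\|\phi_j\|\to\infty$. Then*
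$$
\tau(E)\le\frac{n-1}{2(n+1)}\|\eta\|^2 .
$$

*Proof.* We pass to subsequences freely, and omit the index $j$ on components. Put $\psi_j=\phi_j/R_j$. By (2.3) and (2.4),
$$
\sup|\psi_j|+\|\nabla\psi_j\|+\|G_j\|+\|H_j\|\le C,\qquad \|\mu^+(\psi_j)\|\le C/R_j .
\tag{4.1}
$$
We take limits only of gauge invariant tensors, so no convergence of the connections is needed.

*Step 1: the limit form.* Write $\psi=\sum\psi_a\,dx^a$ in a chart. The tensors $S_{ab}=\langle\psi_a,\psi_b\rangle$ are bounded in $L^\infty\cap L^2_1$. We may assume that they converge weakly in $L^2_1$ and almost everywhere, and that $\mu^+(\psi_j)\to0$ almost everywhere.

By Lemma 1.1, at almost every point each accumulation value of $\psi_j$ has the form $e\otimes v$. So the limit of $S_{ab}$ is $v_av_b$, where $v$ is a real 1-form defined up to sign and $\|v\|=1$. For the same reason, and by dominated convergence,
$$
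S_{db}\,\psi_a-S_{ab}\,\psi_d\longrightarrow0\quad\text{in }L^2 .
\tag{4.2}
$$

We shall use the following consequence twice.

$(*)$ *If $Z_j$ is a sequence of sections of $E$ bounded in $L^2$, then along a subsequence $\langle\psi_a,Z_j\rangle$ converges weakly to $v_aB$, where $B\in L^2$ and $B=0$ on $\{v=0\}$.*

Indeed, let $P_a$ be the weak limit, and let $m$ be a weak limit of $|Z_j|$. Since $|\psi_j|\to|v|$ boundedly almost everywhere, $|P|\le|v|m$. Pairing (4.2) with $Z_j$ gives $v_dv_bP_a=v_av_bP_d$, so $P$ is proportional to $v$. This proves $(*)$.

*Step 2: the limit is harmonic.* By $(*)$, the tensors $\langle\psi_a,\nabla_c\psi_b\rangle$ converge weakly to $v_aB_{cb}$. Put $\nabla v=\operatorname{Re}B$. Passing to the limit in
$$
\nabla_cS_{ab}=\langle\psi_a,\nabla_c\psi_b\rangle+\langle\nabla_c\psi_a,\psi_b\rangle
$$
and taking real parts shows that $v$ is a two-valued form.

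The trace of $\nabla\psi_j$ is zero, and its skew part is a multiple of $H_j/R_j$, which tends to zero in $L^2$. So $v$ is harmonic. By Theorem 3.1, $v\ne0$ almost everywhere.

*Step 3: the limit curvature.* Apply $(*)$ to the components of $G_j\psi_b$. The 2-forms $\langle\psi_a,G_j\psi_b\rangle$ are Hermitian in $a,b$. Their weak limit is therefore $v_av_b\,\gamma$ for a real 2-form $\gamma$. Since $G_j^+=\eta_j\cdot1$,
$$
\gamma^+=\eta .
\tag{4.3}
$$
In an orthonormal coframe, (1.2) gives
$$
\Big|\sum_a\langle\psi_a,G_j^-\psi_a\rangle\Big|\le\sqrt2\,|\psi_j|^2|G_j^-| .
$$
If $m$ is a weak limit of $|G_j^-|$, it follows that $|v|^2|\gamma^-|\le\sqrt2\,|v|^2m$. As $v\neq0$ almost everywhere, we may divide by $|v|^2$. Hence
$$
\tfrac12\|\gamma^-\|^2\le\|m\|^2\le\frac n{n+1}\|\eta\|^2-\tau(E),
\tag{4.4}
$$
where the second inequality follows from (2.3).

*Step 4: the form $\gamma$ is decomposable.* Let $\theta$ be a smooth real 1-form supported in a chart, and put $s_j=\psi_a\theta\in\Omega^1(E)$. By (4.1), $\|d_{A_j}s_j\|$ is bounded. By (2.2) and Stokes' theorem,
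$$
\Big|\int\langle s_j\wedge G_j\wedge\psi_j\rangle\Big|=\frac1{R_j}\Big|\int\langle d_{A_j}s_j\wedge H_j\rangle\Big|\le\frac C{R_j}.
$$
In the limit, $\int v_a\,\theta\wedge\gamma\wedge v=0$ for every $\theta$ and $a$. So $\gamma\wedge v=0$ almost everywhere.

A 2-form annihilated by a non-zero covector is decomposable. Therefore $|\gamma^-|=|\gamma^+|$, and by (4.3) this equals $|\eta|$ almost everywhere. Now (4.4) becomes
$$
\tfrac12\|\eta\|^2\le\frac n{n+1}\|\eta\|^2-\tau(E),
$$
which is the statement. ∎

This yields the main result.

**Theorem 4.2.** *Let $\mathcal K$ be a compact set of parameters $(g,\eta)$, each satisfying (0.1). Then all solutions of (2.1) with parameters in $\mathcal K$ satisfy*
$$
\sup|\phi|+\|\nabla_A\phi\|+\sup|F_A^+|+\|F_A\|\le C(\mathcal K,E).
$$
*If $E=L$ is a line bundle with $c_1^2(L)>0$, then the union of the spaces $\mathcal M(L,g,\eta)$ over any compact set of parameters is compact in the $C^\infty$ topology.*

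*Proof.* Theorem 4.1 bounds $\|\phi\|$, and (2.4) then bounds $\sup|\phi|$ and $\|\nabla_A\phi\|$. The equation bounds $F_A^+$, and (2.3) bounds $F_A^-$ in $L^2$.

For $n=1$, condition (0.1) is just $c_1^2(L)>0$. Write $A=A_0+a$ in Coulomb gauge, with the harmonic part of $a$ in a fixed bounded set. The bound on $F_A^+$ bounds $a$ in $L^p_1$ for all $p<\infty$. The first two equations of (2.1) then bound $\phi$ in $L^p_1$, and elliptic bootstrapping gives bounds on all derivatives. ∎

### Sharpness

Let $X=\mathbb R^4/\mathbb Z^4$ be the flat torus, and put $\omega=dx^1\wedge dx^2+dx^3\wedge dx^4$. Let $L'$ be a line bundle with a connection for which $f=2\pi\omega$. Take
$$
E=\mathbb C\oplus (L')^{\oplus(n-1)},\qquad \eta=4\pi\omega,\qquad \phi_R=\Big(R\,dx^1+\frac{2\pi i}{R}\,dx^2,\,0,\dots,0\Big),
$$
with the direct sum connection. The field $\phi_R$ is parallel, and $\operatorname{tr}q^+=2\pi\omega$. So $G^+=\eta\cdot1$, and we have a solution for every $R>0$. On the other hand,
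$$
\tau(E)=\|2\pi\omega\|^2\Big(n-1-\frac{(n-1)^2}{n+1}\Big)=\frac{n-1}{2(n+1)}\|\eta\|^2 .
$$
Thus in every rank the conclusion of Theorem 4.2 can fail when (0.1) is an equality.

## §5. Localisation of the invariant along the reducible solution.

Assume now that $b_1(X)=0$ and that $L$ is a line bundle with $c=c_1(L)$ and $c^2>0$. Suppose that the dimension $2k-1-b^+$, with $k$ as in (2.5), is a non-negative even number $2d$.

The space of configurations with $\phi\neq0$, modulo gauge, has the homotopy type of $\mathbb{CP}^\infty$. Let $t$ be the generator of its second cohomology. Solutions with $\phi=0$ exist exactly on the *wall*, where the harmonic part of $\eta$ equals $2\pi c^+$.

Off the wall, Theorem 4.2 shows that $\mathcal M(L,g,\eta)$ is the compact zero set of a Fredholm section. An orientation of $H^+$ orients its determinant line. Such a zero set has a localised Euler class, which is invariant under deformations with compact zero set [Br]. We put
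$$
N(L,g,\eta)=\big\langle t^d,[\mathcal M(L,g,\eta)]\big\rangle .
$$
By Theorem 4.2, this integer depends only on the component of the complement of the wall which contains $(g,\eta)$.

**Theorem 5.1.** *If $b^+>1$, then $N=0$. If $b^+=1$, then $N=0$ on the side of the wall containing $\eta=0$, and $N=\pm1$ on the other side.*

*Proof.* Since $c^2>0$, we have $c^+\ne0$, so $\eta=0$ is off the wall. By (2.3) the moduli space is empty there. For $b^+>1$ the complement of the wall is connected, which proves the first statement.

For $b^+=1$ we have $d=k-1$, and we argue as in [K-M]. Join the two sides by a path crossing the wall once, transversally. By Theorem 4.2 the parametrised moduli space is compact. It contains a single reducible point $(A_0,0)$.

Put $\mathcal D=d_{A_0}^*\oplus d_{A_0}^-$. In the Kuranishi model at the reducible point, the equation in $H^+$ determines the parameter of the path. What remains is an $S^1$-equivariant map from $\ker\mathcal D$ to $\operatorname{coker}\mathcal D$. The link of the reducible point therefore represents the Euler class of $\mathcal O(1)\otimes\operatorname{coker}\mathcal D$ on $\mathbb P(\ker\mathcal D)$. The value of $t^{k-1}$ on this class is $\pm1$, and this is the difference between the two values of $N$. ∎

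So the count is an invariant of the smooth manifold, but it is determined by the intersection form. It does give an existence theorem, which also shows that the compact moduli spaces of Theorem 4.2 contain irreducible solutions.

**Corollary.** *Let $b_1=0$, $b^+=1$ and $c^2>1+b^-$. Then for every metric and every $\eta$ with $\int\eta\wedge c^+>2\pi\|c^+\|^2$, the system (2.1) has a solution with $\phi\ne0$.*

**Remark.** For the cotangent bundle of an almost complex structure we have $n=2$ and $\tau=\frac{8\pi^2}3(c_1^2-3c_2)$. Suppose that $c_1^2>3c_2$. By (2.3) there are no solutions with $\|\eta\|^2<4\pi^2(c_1^2-3c_2)$. By Theorem 4.1 there are no divergent sequences with $\|\eta\|^2<16\pi^2(c_1^2-3c_2)$.

A proof of $c_1^2\le3c_2$ for symplectic manifolds by this route would need two further things. One is a non-zero count of solutions when $\eta$ is a large multiple of the symplectic form. The other is control of divergence for all intermediate $\eta$. Neither is proved here. The example of §4 shows that the second cannot follow from an improvement of the constant in (0.1).
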